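\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Coboundaries for almost every rotation]{Coboundaries for almost every rotation:\\ exact criteria and a dichotomy for cocycles of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $g(x+\alpha)-g(x)=f(x)$ on the circle is studied for a fixed function $f$ of mean zero and almost every $\alpha$. Let $F_q$ be the $q$-th Riemann sum of the mean zero primitive of $f$, and let $\varphi$ be Euler's function. If $f$ is real and of bounded variation, it is shown that there is a measurable solution for almost every $\alpha$ if and only if
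$$\sum_{q\geq1}\varphi(q)\|F_q\|_1<\infty,$$
and that otherwise the cocycle has a non-zero essential value for almost every $\alpha$. For absolutely continuous $f$, divergence makes the cylinder map ergodic and the associated special flows weakly mixing for almost every $\alpha$. For arbitrary $f\in L^p$, $1<p<\infty$, the same series with $\|F_q\|_p$ decides solvability in $L^p$. Finally, for arbitrary $a_n\geq0$, the series $\sum a_n/\|n\alpha\|$ converges almost everywhere if and only if $\sum a_n\log(2+1/a_n)<\infty$, which decides solvability in the Wiener algebra.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The most elementary problem with small divisors is the cohomological equation
\begin{equation}\label{eq}
g(x+\alpha)-g(x)=f(x)
\end{equation}
on the circle $\T=\R/\Z$, where $\alpha$ is irrational and $f$ is an integrable function of mean zero. When it has a measurable solution, $f$ is called a \emph{coboundary} for $\alpha$. The equation governs the \emph{cylinder map}
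$$T_{\alpha,f}(x,y)=(x+\alpha,\,y+f(x))$$
of $\T\times\R$ and, since the work of Kolmogorov \cite{Ko}, the spectral theory of special flows over rotations. Its formal solution is easy to write down but does not decide whether $f$ is a coboundary: Anosov \cite{An} found analytic functions for which the solution is measurable and not integrable.

For a suitably matched pair $(\alpha,f)$ the behaviour can be pathological. There are step functions which are not coboundaries and have no finite non-zero essential value \cite{Co}, and there are special flows under smooth roofs with mixed spectrum \cite{FKW}. The point of view of the metric theory, which goes back at least to Wintner \cite{Wi} and Kolmogorov, leads to the following problem.

\medskip

\begin{quotation}
\emph{Which functions $f$ are coboundaries for almost every $\alpha$, and in which spaces do the solutions lie? For the remaining functions, what is the behaviour for almost every $\alpha$?}
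\end{quotation}

\medskip

Two sufficient conditions are classical consequences of the Borel--Cantelli lemma; see \cite{He79} for general background on \eqref{eq}, and \cite{BMM} for the corresponding questions of Baire category. We write $A(\T)$ for the Wiener algebra of absolutely convergent Fourier series, and interpret $t\log(2+1/t)$ as $0$ at $t=0$.

\begin{thm}[Classical]
If $f\in A(\T)$, then \eqref{eq} has a solution in $L^2$ for almost every $\alpha$. If
\begin{equation}\label{entropy}
\sum_{n\neq0}|\hat f(n)|\log\Big(2+\frac1{|\hat f(n)|}\Big)<\infty,
\end{equation}
then it has a solution in $A(\T)$ for almost every $\alpha$.
\end{thm}

Results in the opposite direction have required some structure. One possibility is to use discontinuities, usually through Koksma's inequality (see \cite{Or}, \cite{HL}, \cite{ALMN} and \cite{LPV}). A representative statement is the following.

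\begin{thm}[Pask \cite{Pa}]
Let $f$ be real and piecewise absolutely continuous, with Riemann integrable derivative and non-zero sum of jumps. Then $T_{\alpha,f}$ is ergodic for every irrational $\alpha$.
\end{thm}

Another possibility is to restrict the Fourier coefficients. Herman \cite{He04} proved that for a lacunary Fourier series every measurable solution is in $L^2$. Katok's criterion for weak mixing \cite{Ka} asks that a resonant coefficient dominate those at the multiples of its frequency. Under hypotheses of regular decay of the coefficients, Fayad and Windsor \cite{FW} obtained a dichotomy between discrete and continuous spectrum. Absolutely continuous weakly mixing cocycles over a prescribed rotation of bounded type are constructed in \cite{Ro}. As far as we know, no necessary and sufficient condition for almost every $\alpha$ has been available without restrictions of this kind, even for absolutely continuous functions.

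Our criteria are expressed through Riemann sums. Let $F$ be the primitive of $f$ with mean zero, let $\varphi$ be Euler's function, and put
$$F_q(x)=\frac1q\sum_{j=0}^{q-1}F\Big(x+\frac jq\Big),\qquad
\Sigma_p(f)=\sum_{q=1}^\infty\varphi(q)\,\|F_q\|_p .$$
The main result solves the problem of measurable solvability for all functions of bounded variation.

\begin{thm}[Theorem \ref{main}]
Let $f$ be a real function of bounded variation with mean zero. If $\Sigma_1(f)<\infty$, then $f$ is a coboundary for almost every $\alpha$. If $\Sigma_1(f)=\infty$, then for almost every $\alpha$ it has a non-zero essential value, and $T_{\alpha,f}$ is ergodic if $f$ is absolutely continuous.
\end{thm}

In particular, every real cocycle of bounded variation is regular over almost every rotation. We also show that, for a fixed absolutely continuous roof, the special flow is either isomorphic to a linear flow for almost every $\alpha$ or weakly mixing for almost every $\alpha$ (Corollary \ref{flows}).

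When the solution is sought in $L^p$ or in $A(\T)$, bounded variation is not needed.

\begin{thm}[Theorem \ref{Lp} and Corollary \ref{wiener}]
If $1<p<\infty$ and $f\in L^p$, then \eqref{eq} has a solution in $L^p$ for almost every $\alpha$ if and only if $\Sigma_p(f)<\infty$. It has a solution in $A(\T)$ for almost every $\alpha$ if and only if \eqref{entropy} holds.
\end{thm}

Thus the second classical condition is necessary, with no arithmetic correction. The first one is not: in Section \ref{sec3} we construct an absolutely continuous $f\notin A(\T)$ with $\Sigma_2(f)<\infty$. Theorem \ref{main} is proved in Section \ref{sec2}, and Section \ref{sec4} deals with $L^p$ and $A(\T)$.

We do not decide whether $\Sigma_1(f)<\infty$ remains necessary for measurable solvability when $f$ has unbounded variation, and we give no criterion for integrable or continuous solutions.

The rest of this section fixes the notation and states the known results that will be used.

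\subsection{Notation}
Throughout, $f\in L^1(\T)$ has mean zero and $\alpha$ is irrational. We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\Z$, and $|B|$ for Lebesgue measure. Functions of bounded variation are taken right-continuous, and $\Var f$ is the total variation on $\T$. The Birkhoff sums are
$$S_nf(x)=\sum_{j=0}^{n-1}f(x+j\alpha),\qquad S_{-n}f(x)=-S_nf(x-n\alpha)\qquad(n\geq0).$$
The $q$-th Riemann sum $g_q$ of any $g\in L^1$ is defined like $F_q$. It keeps the Fourier coefficients at the multiples of $q$ and deletes the others. Since $\hat F(n)=\hat f(n)/(2\pi in)$ and $\sum_{q\mid n}\varphi(q)=|n|$, we have, for $p\geq1$,
\begin{equation}\label{sandwich}
\frac1{2\pi}\sum_{n\geq1}\frac{\varphi(n)}n|\hat f(n)|\leq\Sigma_1(f)\leq\Sigma_p(f)\leq\frac1{2\pi}\sum_{n\neq0}|\hat f(n)|.
\end{equation}

\subsection{Approximation by reduced fractions}
Put
$$d_q(\alpha)=\min\{|\alpha-r/q|:\ r\in\Z,\ \gcd(r,q)=1\}.$$
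The Duffin--Schaeffer conjecture \cite{DS} was proved by Koukoulopoulos and Maynard \cite{KM}. We need its asymptotic form.

\begin{thm}[Aistleitner, Borda and Hauke \cite{ABH}]
Let $0\leq\Delta_q\leq1/(2q)$ and $\sum_q\varphi(q)\Delta_q=\infty$. Then, for almost every $\alpha$,
\begin{equation}\label{ABH}
\#\{q\leq Q:\ d_q(\alpha)\leq\Delta_q\}\sim2\sum_{q\leq Q}\varphi(q)\Delta_q\qquad(Q\to\infty).
\end{equation}
\end{thm}

\subsection{Sums of cotangents}
Let $X=\C$, or $X=L^p$ with $1<p<\infty$. The conjugation operator on $X$-valued functions on $\T$ is of weak type $(1,1)$, by Kolmogorov's theorem and its vector-valued extension (see \cite{Zy} and \cite{BCP}). Approximating point masses by normalized indicators of short arcs and using Fatou's lemma, we get, for finitely many $v_j\in X$ and $\theta_j\in\T$,
\begin{equation}\label{weak}
\Big|\Big\{\alpha\in\T:\ \Big\|\sum_jv_j\cot\pi(\alpha-\theta_j)\Big\|_X>\lambda\Big\}\Big|\leq\frac{C_X}\lambda\sum_j\|v_j\|_X\qquad(\lambda>0).
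\end{equation}

\subsection{Essential values}
For real $f$, a number $t\in\R$ is an \emph{essential value} if for every $\varepsilon>0$ and every set $B$ of positive measure there is $n\in\Z$ such that
$$|\{x\in B:\ x+n\alpha\in B,\ |S_nf(x)-t|<\varepsilon\}|>0.$$
We denote the set of essential values by $\mathcal E(f,\alpha)$. The following facts can be found in Schmidt's monograph \cite{Sc}.
\begin{enumerate}
\item[(E1)] $\mathcal E(f,\alpha)$ is a closed subgroup of $\R$. It does not change when a coboundary is added to $f$, and it is $\{0\}$ if $f$ is a coboundary.
\item[(E2)] $T_{\alpha,f}$ is ergodic if and only if $\mathcal E(f,\alpha)=\R$. If $\mathcal E(f,\alpha)\neq\{0\}$, then $f$ is \emph{regular}, that is, it differs by a coboundary from a function with values in $\mathcal E(f,\alpha)$.
\item[(E3)] If $K\subset\R$ is compact and disjoint from $\mathcal E(f,\alpha)$, there is a set $B$ of positive measure such that $\{x\in B:\ x+n\alpha\in B,\ S_nf(x)\in K\}$ is null for every $n\in\Z$.
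\end{enumerate}

\section{Cocycles of bounded variation}\label{sec2}

This section contains the proof of the following dichotomy.

\begin{theorem}\label{main}
Let $f$ be a real function of bounded variation on $\T$ with mean zero.
\begin{enumerate}
\item[(a)] If $\Sigma_1(f)<\infty$, then $f$ is a coboundary for almost every $\alpha$.
\item[(b)] If $\Sigma_1(f)=\infty$, then $\mathcal E(f,\alpha)\neq\{0\}$ for almost every $\alpha$. For those $\alpha$, the function $f$ is regular and is not a coboundary.
\item[(c)] If $\Sigma_1(f)=\infty$ and $f$ is absolutely continuous, then for almost every $\alpha$ the map $T_{\alpha,f}$ is ergodic, and there are no $t\in\R\setminus\{0\}$, $\lambda\in\C$ and measurable $\Phi$ with $|\Phi|=1$ such that
\begin{equation}\label{eigen}
\Phi(x+\alpha)=\lambda\,e(tf(x))\,\Phi(x)\quad\text{almost everywhere.}
\end{equation}
\end{enumerate}
\end{theorem}

We start with the convergence case, which holds for every integrable $f$. As a function of $\alpha$, the solution turns out to be a Borel series with a simple pole of residue $F_q(x)$ at each reduced fraction $r/q$. For analytic $f$ and complex $\alpha$, such expansions were studied by Marmi and Sauzin \cite{MS}.

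\begin{proposition}\label{borel}
If $f\in L^1$ has mean zero and $\Sigma_1(f)<\infty$, then the series
\begin{equation}\label{series}
\mathcal Bf(x,\alpha)=\pi\sum_{q=1}^\infty F_q(x)\sum_{\substack{1\leq r\leq q\\ \gcd(r,q)=1}}\cot\pi\Big(\alpha-\frac rq\Big)
\end{equation}
converges in measure on $\T^2$, and $g=\mathcal Bf(\cdot,\alpha)-f/2$ solves \eqref{eq} for almost every $\alpha$.
\end{proposition}

\begin{proof}
Apply \eqref{weak} with $X=\C$ for each $x$, and integrate in $x$. The part of \eqref{series} with $Q<q\leq Q'$ exceeds $\lambda$ in modulus on a subset of $\T^2$ of measure at most $C\lambda^{-1}\sum_{Q<q\leq Q'}\varphi(q)\|F_q\|_1$. Hence the series converges in measure, its sum is linear in $f$, and
\begin{equation}\label{weakB}
|\{|\mathcal Bf|>\lambda\}|\leq C\,\Sigma_1(f)/\lambda .
\end{equation}

Suppose that $f$ is a trigonometric polynomial, so that \eqref{series} is a finite sum. For $n\neq0$, the reduced fractions in $(0,1]$ whose denominators divide $n$ are the numbers $j/|n|$, $1\leq j\leq|n|$. The $n$-th Fourier coefficient of $\mathcal Bf(\cdot,\alpha)$ is therefore
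$$\pi\hat F(n)\sum_{j=1}^{|n|}\cot\pi\Big(\alpha-\frac j{|n|}\Big)=\pi n\hat F(n)\cot\pi n\alpha=\hat f(n)\Big(\frac1{e(n\alpha)-1}+\frac12\Big).$$
So $g$ solves \eqref{eq} in this case.

In general, let $\sigma_Nf$ be the Fej\'er means of $f$. They commute with primitives and Riemann sums, so $\Sigma_1(f-\sigma_Nf)\to0$ by dominated convergence. By \eqref{weakB}, $\mathcal B\sigma_Nf\to\mathcal Bf$ in measure. The map $(x,\alpha)\mapsto(x+\alpha,\alpha)$ preserves the measure of $\T^2$, so \eqref{eq} passes to the limit for almost every $(x,\alpha)$. Fubini's theorem finishes the proof.
\end{proof}

In the divergence case the difficulty is that $F_q$ may be concentrated on a small set. A single resonance is then invisible in measure, and many resonances have to be added up. Three lemmas are needed. The first one randomizes the radii in \eqref{ABH}.

\begin{lemma}\label{random}
Let $X_q$ be random variables with $0\leq X_q\leq1/(2q)$ and $\sum_q\varphi(q)\,\E X_q=\infty$, and let $0\leq\theta<1$. Then, for almost every $\alpha$,
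$$\sum_{q=1}^\infty\Prob\big(\theta X_q<d_q(\alpha)\leq X_q\big)=\infty .$$
\end{lemma}

\begin{proof}
Only the individual distributions matter, so we may take the $X_q$ independent. Since $\varphi(q)X_q\leq1/2$,
$$\E\exp\Big(-\sum_q\varphi(q)X_q\Big)\leq\prod_q\Big(1-\tfrac12\varphi(q)\,\E X_q\Big)=0.$$
Thus $\sum_q\varphi(q)X_q=\infty$ almost surely. Fix such an outcome. Apply \eqref{ABH} to the radii $X_q$ and, if $\theta>0$, to the radii $\theta X_q$. Subtracting the two counts, we see that for almost every $\alpha$ there are infinitely many $q$ with $\theta X_q<d_q(\alpha)\leq X_q$. By Fubini's theorem, for almost every $\alpha$ infinitely many of these events occur almost surely. By the Borel--Cantelli lemma, their probabilities are not summable.
\end{proof}

The second lemma is a form of Koksma's inequality. Approximations of this kind near a rational angle also underlie the criteria in \cite{Ka} and \cite{FW}.

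\begin{lemma}\label{koksma}
Let $V=\Var f$, let $\alpha=r/q+\delta$ with $\gcd(r,q)=1$, and put $\beta=q\delta$ and $h=F_q/\delta$. Then the oscillation of $F_q$ is at most $V/(2q^2)$, the function $h$ is Lipschitz with constant $V/|\beta|$, and
\begin{equation}\label{sums}
\big|S_{Nq}f(x)-\big(h(x+N\beta)-h(x)\big)\big|\leq3V
\end{equation}
for every $x$ and every $N\in\Z$ with $|N\beta|\leq3/q$.
\end{lemma}

\begin{proof}
The value of $f$ at a point of a half-open arc $I$ differs from the average of $f$ over $I$ by at most $|df|(I)$. Applied to $q$ equal arcs covering $\T$, this gives $|qf_q|\leq V$. As $F_q'=f_q$ almost everywhere and $F_q$ has period $1/q$, the first two assertions follow.

For \eqref{sums} it suffices to take $N>0$. If $0\leq i<q$ and $0\leq l<N$, the point
$$x+(lq+i)\alpha\equiv x+\frac{ir}q+\Big(l+\frac iq\Big)\beta\pmod 1$$
lies in the arc $I_{i,l}=x+ir/q+\beta\,[l,l+1)$. The points $ir/q$ are equally spaced and $N|\beta|\leq3/q$, so these arcs cover each point of $\T$ at most three times. Hence $S_{Nq}f(x)$ differs by at most $3V$ from the sum of the averages of $f$ over the arcs $I_{i,l}$. That sum is
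$$\frac1\beta\sum_{i=0}^{q-1}\Big(F\Big(x+\frac{ir}q+N\beta\Big)-F\Big(x+\frac{ir}q\Big)\Big)=h(x+N\beta)-h(x).\qedhere$$
\end{proof}

The third lemma is where the resonances are added up. It says that the exceptional sets in Lebesgue's density theorem cannot keep up with a non-summable sequence of proportions.

\begin{lemma}\label{density}
Let $0\leq\varepsilon_q\leq1$ satisfy $\sum_q\varepsilon_q=\infty$, and assume that $d_q(\alpha)\leq1/(8q^2)$ whenever $\varepsilon_q>0$. Let $B\subset\T$ have positive measure. Put $\rho_q=q\,d_q(\alpha)$ and
$$Z_q=\big\{u\in\T:\ \big|[u-2\rho_q,u+2\rho_q]\setminus B\big|\geq\rho_q/4\big\}.$$
Then there are $q\geq3$ and an arc $J$ of length $3/q$ such that $|J\cap Z_q|<\varepsilon_q/(4q)$.
\end{lemma}

\begin{proof}
Suppose not. An arc $I$ of length at least $3/q$ contains at least $q|I|/6$ non-overlapping arcs of length $3/q$, so
\begin{equation}\label{spread}
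|I\cap Z_q|\geq\varepsilon_q|I|/24 .
\end{equation}
Let $q_1<q_2<\cdots$ be the integers $q\geq3$ with $\varepsilon_q>0$. Reduced fractions with different denominators are distinct, and therefore
$$\frac1{q_kq_{k+1}}\leq d_{q_k}(\alpha)+d_{q_{k+1}}(\alpha)\leq d_{q_k}(\alpha)+\frac1{8q_kq_{k+1}}.$$
It follows that $7/(8q_{k+1})\leq\rho_{q_k}\leq1/(8q_k)$. Hence $q_{k+1}\geq7q_k$ and $\rho_{q_k}\geq3/q_{k+2}$.

Partition $\T$ into dyadic arcs whose common length lies in $[\rho_{q_k},2\rho_{q_k})$, and let $W_k$ be the union of those which meet $Z_{q_k}$. If $j\leq k$ have the same parity, the complement of $W_j\cup W_{j+2}\cup\dots\cup W_k$ is a disjoint union of dyadic arcs of length at least $3/q_{k+2}$. By \eqref{spread}, removing $W_{k+2}$ multiplies its measure by at most $1-\varepsilon_{q_{k+2}}/24$. The series $\sum_k\varepsilon_{q_k}$ diverges along one of the two parities, and $j$ is arbitrary. So almost every $x$ belongs to infinitely many $W_k$.

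But $x\in W_k$ implies $|[x-4\rho_{q_k},x+4\rho_{q_k}]\setminus B|\geq\rho_{q_k}/4$, and $\rho_{q_k}\to0$. Thus almost no point is a density point of $B$, which is impossible.
\end{proof}

Together, the lemmas produce returns to an arbitrary set along which the Birkhoff sums have a prescribed size.

\begin{proposition}\label{returns}
Let $f$ be real and of bounded variation, with mean zero and $\Sigma_1(f)=\infty$, and let $a\geq30\Var f$. For almost every $\alpha$, the following holds for every set $B$ of positive measure.
\begin{enumerate}
\item[(i)] There is $n\in\Z$ such that, for $x$ in a set of positive measure, the points $x$ and $x+n\alpha$ belong to $B$ and
$$a\leq|S_nf(x)|\leq3a.$$
\item[(ii)] There are $m,n\in\Z$ such that, for $x$ in a set of positive measure, the points $x$, $x+m\alpha$, $x+n\alpha$ and $x+(m+n)\alpha$ belong to $B$ and
$$a\leq|S_{m+n}f(x)-S_mf(x)-S_nf(x)|\leq3a.$$
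\end{enumerate}
\end{proposition}

\begin{proof}
We prove (ii) first. Put $V=\Var f$. Let $u,v,w$ be independent and uniformly distributed in $[0,1/q)$, and define
$$D_q=F_q(u+v+w)-F_q(u+v)-F_q(u+w)+F_q(u),\qquad X_q=\frac{2|D_q|}{3a}.$$
By Lemma \ref{koksma}, $|D_q|\leq V/q^2$, so $X_q\leq1/(45q^2)$. Since $F_q$ has period $1/q$ and mean zero, $\E(D_q\mid u)=F_q(u)$. Hence $\E|D_q|\geq\|F_q\|_1$. By Lemma \ref{random} with $\theta=3/5$, for almost every $\alpha$ the numbers
$$\varepsilon_q=\Prob\Big(\frac{3a}2\leq\frac{|D_q|}{d_q(\alpha)}<\frac{5a}2\Big)$$
satisfy the hypotheses of Lemma \ref{density}. Fix such an $\alpha$; it does not depend on $B$.

Given $B$, take $q$ and $J=[y,y+3/q)$ from Lemma \ref{density}. By periodicity, the distribution of $D_q$ is unchanged if $u$ is taken uniform in $[y,y+1/q)$. Each of the points
\begin{equation}\label{four}
u,\qquad u+v,\qquad u+w,\qquad u+v+w
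\end{equation}
then lies in $J$ and has a probability density bounded by $q$. The probability that at least one of them lies in $Z_q$ is at most $4q|J\cap Z_q|<\varepsilon_q$. We can therefore fix $u,v,w$ so that none of the points \eqref{four} lies in $Z_q$ and $3a/2\leq|D_q|/d_q(\alpha)<5a/2$.

Write $\alpha=r/q+\delta$ with $\gcd(r,q)=1$ and $|\delta|=d_q(\alpha)$, and let $\beta$ and $h$ be as in Lemma \ref{koksma}. Then $|\beta|=\rho_q\leq1/(8q)$. Choose integers $M,N$ with $|M\beta-v|\leq\rho_q/2$ and $|N\beta-w|\leq\rho_q/2$, and put $m=Mq$ and $n=Nq$. Then $m\alpha\equiv M\beta$ and $n\alpha\equiv N\beta$ modulo $1$. If $|x-u|\leq\rho_q/2$, the points
\begin{equation}\label{fourx}
x,\qquad x+M\beta,\qquad x+N\beta,\qquad x+(M+N)\beta
\end{equation}
are within $\rho_q/2$, $\rho_q$, $\rho_q$ and $3\rho_q/2$ of the respective points \eqref{four}. By the definition of $Z_q$, each of them falls outside $B$ for a set of such $x$ of measure less than $\rho_q/4$. So all four belong to $B$ for $x$ in a set of positive measure.

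For these $x$, three applications of \eqref{sums} show that $S_{m+n}f(x)-S_mf(x)-S_nf(x)$ is within $9V$ of
$$h(x+(M+N)\beta)-h(x+M\beta)-h(x+N\beta)+h(x).$$
By the Lipschitz bound for $h$, this number is within $4V$ of $D_q/\delta$. Since $13V<a/2$, (ii) follows.

For (i), take $D_q=F_q(u+v)-F_q(u)$, which again satisfies $|D_q|\leq V/q^2$ and $\E|D_q|\geq\|F_q\|_1$. The same argument, with only the first two points in \eqref{four} and \eqref{fourx}, gives a set of $x$ of positive measure on which $x,\,x+Mq\alpha\in B$ and $|S_{Mq}f(x)-D_q/\delta|\leq3V+3V/2<a/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is contained in Proposition \ref{borel}. For (b), take $a=30\Var f$, which is positive because $\Sigma_1(f)=\infty$. By Proposition \ref{returns}(i) and (E3), for almost every $\alpha$ there is an essential value with modulus in $[a,3a]$. The remaining assertions of (b) follow from (E1) and (E2).

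Now let $f$ be absolutely continuous with $\Sigma_1(f)=\infty$. For each rational $a>0$ choose a Fej\'er mean $P_a$ of $f$ such that $f^a=f-P_a$ has variation at most $a/30$. Then $\Sigma_1(f^a)=\infty$. Almost every $\alpha$ satisfies the conclusion of Proposition \ref{returns} for all the pairs $(f^a,a)$. Fix such an $\alpha$, and write $P_a(x)=G_a(x+\alpha)-G_a(x)$ with a real trigonometric polynomial $G_a$.

By (E1) and (E3), the closed group $\mathcal E(f,\alpha)=\mathcal E(f^a,\alpha)$ has an element with modulus in $[a,3a]$ for every rational $a>0$. Hence it is $\R$, and $T_{\alpha,f}$ is ergodic.

Finally, suppose that \eqref{eigen} holds with $t\neq0$; necessarily $|\lambda|=1$. Choose a rational $a$ with $1/5\leq|t|a\leq1/4$. The function $\Psi=\Phi\,e(-tG_a)$ satisfies \eqref{eigen} with $f^a$ in place of $f$. Consequently, for all $m,n\in\Z$ and almost every $x$,
\begin{equation}\label{product}
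\frac{\Psi(x+(m+n)\alpha)\,\Psi(x)}{\Psi(x+m\alpha)\,\Psi(x+n\alpha)}=e\Big(t\big(S_{m+n}f^a(x)-S_mf^a(x)-S_nf^a(x)\big)\Big).
\end{equation}
Choose $c$ with $|c|=1$ such that $B=\{|\Psi-c|<1/4\}$ has positive measure, and apply Proposition \ref{returns}(ii). For the resulting $m,n,x$, the left side of \eqref{product} is at distance less than $1$ from $1$. The right side is $e(s)$ with $1/5\leq|s|\leq3/4$, and $|e(s)-1|\geq2\sin(\pi/5)>1$. This contradiction proves (c).
\end{proof}

The last part of the theorem determines the spectral type of special flows.

\begin{corollary}\label{flows}
Let $R$ be a positive absolutely continuous function on $\T$, and let $f=R-\int_\T R$. If $\Sigma_1(f)<\infty$, then for almost every $\alpha$ the special flow under $R$ over the rotation by $\alpha$ is measurably isomorphic to a linear flow on $\T^2$. If $\Sigma_1(f)=\infty$, it is weakly mixing for almost every $\alpha$.
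\end{corollary}

\begin{proof}
Roofs which differ by a coboundary give isomorphic special flows, and a constant roof gives a linear flow. A number $t$ is an eigenfrequency of the special flow exactly when $\Phi(x+\alpha)=e(tR(x))\Phi(x)$ has a measurable solution of modulus one (see \cite{Ka} for these standard facts). This is \eqref{eigen} with $\lambda=e(t\int_\T R)$, so both assertions follow from Theorem \ref{main}.
\end{proof}

\section{The threshold in Theorem \ref{main} is not absolute convergence}\label{sec3}

If $f$ is real and $|\hat f(n)|$ is eventually non-increasing for $n>0$, then \eqref{sandwich}, the estimate $\sum_{n\leq N}\varphi(n)/n\geq cN$ and partial summation show that $\Sigma_1(f)<\infty$ exactly when $f\in A(\T)$. For instance, the absolutely continuous function
$$\sum_{n\geq2}\frac{\sin2\pi nx}{n\log n}$$
(see \cite[Chapter V]{Zy}) gives an ergodic cylinder map for almost every $\alpha$. One might expect membership in $A(\T)$ to be the criterion in general. The next example shows that it is not. As in the counterexample of Duffin and Schaeffer \cite{DS}, it uses the divisors of integers with many prime factors.

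\begin{example}
There is a real absolutely continuous $f\notin A(\T)$ with mean zero and $\Sigma_2(f)<\infty$.

We first note that $\Sigma_2$ is invariant under dilations. If $q(\theta)$ denotes the order of $\theta\in\Q/\Z$, then $\Sigma_2(f)=\sum_\theta\|F_{q(\theta)}\|_2$. The primitive of $f(mx)$ is $F(mx)/m$, whose Riemann sum of order $q(\theta)$ is $F_{q(m\theta)}(mx)/m$. Since $\theta\mapsto m\theta$ is an $m$-to-one map of $\Q/\Z$ onto itself,
\begin{equation}\label{dilation}
\Sigma_2\big(f(m\,\cdot)\big)=\Sigma_2(f)\qquad(m\geq1).
\end{equation}

For squarefree $N$, let $s(N)=\sum_{d\mid N}d=\prod_{p\mid N}(p+1)$, where $p$ runs over primes, and put
$$u_N(x)=\frac1{s(N)}\sum_{d\mid N}d\sin2\pi dx.$$
The $q$-th Riemann sum of the primitive of $u_N$ vanishes unless $q\mid N$. In that case its $L^2$ norm is at most $\tau(N/q)^{1/2}/s(N)$, where $\tau$ counts divisors. Hence
$$\Sigma_2(u_N)\leq\frac1{s(N)}\sum_{q\mid N}\varphi(q)\,\tau(N/q)^{1/2}=\prod_{p\mid N}\frac{p-1+\sqrt2}{p+1}.$$
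As $\sum1/p=\infty$, we can choose $N_j$ with $\Sigma_2(u_{N_j})\leq2^{-j}$.

Next, for $1\leq m\leq M$ put $\gamma_{M,m}=\frac1m\big(1-\frac m{M+1}\big)$, and let
$$w_M(x)=\sum_{m=1}^M\gamma_{M,m}\sin2\pi mx,\qquad L_M=\sum_{m=1}^M\gamma_{M,m}.$$
Then $w_M'=\pi(K_M-1)$, where $K_M$ is the Fej\'er kernel. So $\Var w_M\leq2\pi$, while $L_M\to\infty$. Choose $M=M_j$ with $2\pi N_j/L_M\leq2^{-j}$, and define
$$v_j(x)=\frac1{L_M}\sum_{m=1}^M\gamma_{M,m}\,u_{N_j}(mx)=\frac1{L_M\,s(N_j)}\sum_{d\mid N_j}d\,w_M(dx).$$
The first expression and \eqref{dilation} give $\Sigma_2(v_j)\leq2^{-j}$. The second gives $\Var v_j\leq2^{-j}$. Thus $f=\sum_{j\geq1}v_j$ is absolutely continuous and $\Sigma_2(f)\leq1$. The sine coefficients of each $v_j$ are non-negative and add up to $1$, so $f\notin A(\T)$.
\end{example}

\section{Solutions in $L^p$ and in the Wiener algebra}\label{sec4}

From now on $f$ may be complex, and it need not have bounded variation.

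\begin{theorem}\label{Lp}
Let $1<p<\infty$ and let $f\in L^p$ have mean zero. If $\Sigma_p(f)<\infty$, then \eqref{eq} has a solution in $L^p$ for almost every $\alpha$. If $\Sigma_p(f)=\infty$, it has one for almost no $\alpha$.
\end{theorem}

For $p=2$, the condition reads
$$\sum_{q=1}^\infty\varphi(q)\Big(\sum_{n\neq0,\ q\mid n}\frac{|\hat f(n)|^2}{n^2}\Big)^{1/2}<\infty .$$

\begin{proof}
Let $\Sigma_p(f)<\infty$. By dominated convergence, $\Sigma_p(f-\sigma_Nf)\to0$. By \eqref{weak} with $X=L^p$, the $L^p$-valued functions $\alpha\mapsto\mathcal B\sigma_Nf(\cdot,\alpha)$ form a Cauchy sequence in measure. Along a subsequence, $\mathcal B\sigma_Nf(\cdot,\alpha)-\sigma_Nf/2$ therefore converges in $L^p$ for almost every $\alpha$. These functions solve \eqref{eq} with right side $\sigma_Nf$, so the limit solves \eqref{eq}.

Conversely, suppose that the set $\Omega$ of those $\alpha$ for which there is a solution in $L^p$ is not null. Let $\alpha\in\Omega$ and let $g$ be a solution of mean zero. For any integer $r$, put $\delta=\alpha-r/q$. Taking Riemann sums in \eqref{eq} gives $g_q(x+\delta)-g_q(x)=f_q(x)$. Hence
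$$F_q(x)=\int_x^{x+\delta}g_q(y)\,dy,$$
because both sides are absolutely continuous, have mean zero and have the same derivative. Thus $\|F_q\|_p\leq|\alpha-r/q|\,\|g_q\|_p$ for every $r$. Moreover $\|g_q\|_p\to0$, since Riemann sums are contractions of $L^p$ and eventually annihilate each trigonometric polynomial of mean zero. So, for all large $q$,
$$\|F_q\|_p\leq\frac1{2q}\qquad\text{and}\qquad\|F_q\|_p<d_q(\alpha).$$
Put $\Delta_q=\min\{\|F_q\|_p,1/(2q)\}$. Then $\Delta_q=\|F_q\|_p$ for large $q$, and for each $\alpha\in\Omega$ only finitely many $q$ satisfy $d_q(\alpha)\leq\Delta_q$. By \eqref{ABH}, $\sum_q\varphi(q)\Delta_q<\infty$, that is, $\Sigma_p(f)<\infty$.
\end{proof}

Solvability in $A(\T)$ amounts to the convergence of a series $\sum a_n/\|n\alpha\|$. We refer to \cite{BHV} for the theory of such sums with regular weights. In view of Section \ref{sec3}, one would expect the criterion for arbitrary weights to depend on the divisibility relations among the indices. In fact it is invariant under rearrangements.

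\begin{theorem}\label{divisors}
Let $a_n\geq0$ for $n\geq1$. The series $\sum_na_n/\|n\alpha\|$ converges for almost every $\alpha$ if
\begin{equation}\label{entropy2}
\sum_{n=1}^\infty a_n\log\Big(2+\frac1{a_n}\Big)<\infty,
\end{equation}
and diverges for almost every $\alpha$ otherwise.
\end{theorem}

The arithmetic disappears because of the next lemma. Its proof is the standard information-theoretic argument that two conditionally independent observations carry at most twice the information of one. Here the observations are the reduced denominators of two random fractions $j/n$, which nearly determine $n$.

\begin{lemma}\label{information}
Let $a_n\geq0$ with $\sum_na_n=1$, put $b_q=\sum_{n:\,q\mid n}a_n/n$, and let
$$I=\sum_{n:\,a_n>0}\frac{a_n}n\sum_{q\mid n}\varphi(q)\log^+\frac1{nb_q}.$$
Then $\sum_{n:\,a_n>0}a_n\log(1/a_n)\leq2I+C$, where $C$ is an absolute constant.
\end{lemma}

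\begin{proof}
Choose $n$ with probability $a_n$. Given $n$, choose two divisors $q,q'$ of $n$ independently, a divisor $k$ having probability $\varphi(k)/n$. Put
$$d=\frac n{\lcm(q,q')},\qquad Y=\frac{n^2b_qb_{q'}}{a_nd^2}.$$
The triple $(q,q',d)$ determines $n$, and $\sum_q\varphi(q)b_q=\sum_na_n=1$. Therefore
$$\E Y\leq\sum_{q,q',d\geq1}\frac{\varphi(q)b_q\,\varphi(q')b_{q'}}{d^2}=\frac{\pi^2}6 .$$
If $d=m$, then $q$ and $q'$ both divide $n/m$. Given $n$, this has probability at most $m^{-2}$. So $\E\log d\leq\sum_mm^{-2}\log m<\infty$. Finally,
\begin{align*}
\log\frac1{a_n}&=\log Y+\log\frac1{nb_q}+\log\frac1{nb_{q'}}+2\log d\\
&\leq Y+\log^+\frac1{nb_q}+\log^+\frac1{nb_{q'}}+2\log d,
\end{align*}
and it remains to take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divisors}]
Sufficiency is the usual truncation argument; see Stein and Weiss \cite{SW} and, for Borel series with arbitrary poles, \cite[Lemma 2.2]{GG}. Indeed,
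$$\int_0^1\min\Big\{1,\frac{a_n}{\|n\alpha\|}\Big\}\,d\alpha\leq C\,a_n\log\Big(2+\frac1{a_n}\Big).$$
Under \eqref{entropy2} the truncated series thus converges almost everywhere, and then so does the original one.

Conversely, suppose that the series converges on a set of positive measure. Then $\sum_na_n<\infty$, and we may assume $\sum_na_n=1$. For $t>0$ define
$$H_q(t)=\frac1t\sum_{\substack{n:\ q\mid n\\ n\leq1/(2t)}}\frac{a_n}n .$$
For each $n$, exactly one fraction $j/n$ lies within $1/(2n)$ of the irrational number $\alpha$. Its reduced denominator is the only divisor $q$ of $n$ with $d_q(\alpha)\leq1/(2n)$, and for this $q$ we have $\|n\alpha\|=n\,d_q(\alpha)$. Consequently
\begin{equation}\label{regroup}
\sum_{n=1}^\infty\frac{a_n}{\|n\alpha\|}=\sum_{q=1}^\infty H_q\big(d_q(\alpha)\big).
\end{equation}

The function $\min\{1,H_q\}$ is non-increasing, left-continuous, and zero for $t>1/(2q)$. Hence there is a random variable $X_q$ with values in $[0,1/(2q)]$ such that $\Prob(X_q\geq t)=\min\{1,H_q(t)\}$ for $t>0$. By \eqref{regroup} and Lemma \ref{random} with $\theta=0$, we must have $\sum_q\varphi(q)\,\E X_q<\infty$.

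Let $b_q$ be as in Lemma \ref{information}, and disregard those $q$ with $b_q=0$. Since $H_q(t)\leq b_q/t\leq1$ for $t\geq b_q$,
$$\E X_q\geq\int_{b_q}^\infty H_q(t)\,dt=\sum_{n:\,q\mid n}\frac{a_n}n\log^+\frac1{2nb_q}.$$
Multiplying by $\varphi(q)$ and summing, we obtain $I\leq\log2+\sum_q\varphi(q)\,\E X_q<\infty$. Lemma \ref{information} now gives \eqref{entropy2}.
\end{proof}

\begin{corollary}\label{wiener}
Let $f\in L^1$ have mean zero. If \eqref{entropy} holds, then \eqref{eq} has a solution in $A(\T)$ for almost every $\alpha$. Otherwise it has one for almost no $\alpha$.
\end{corollary}

\begin{proof}
Such a solution exists exactly when $\sum_{n\neq0}|\hat f(n)|/|e(n\alpha)-1|<\infty$, and $4\|t\|\leq|e(t)-1|\leq2\pi\|t\|$. Apply Theorem \ref{divisors} to $a_n=|\hat f(n)|$ and to $a_n=|\hat f(-n)|$.
\end{proof}

\end{document}
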